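# Brownian paths with local time below an arbitrary ceiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We condition one-dimensional Brownian motion to keep its local time at each point $x$ below $f(x)$. No regularity or growth assumption is made on the ceiling $f$. We show that the conditioned process always exists, and we give necessary and sufficient conditions for non-explosion, for the law of large numbers and for the central limit theorem. All three depend only on the largest 1-Lipschitz minorant of $f$. For $f\equiv1$, Benjamini and Berestycki proved that $X_t/t$ tends in probability to $\gamma_0\approx4.586$. We prove that $X_t=\gamma_0t+\sigma_0B_t+O(\log t)$ almost surely, for a Brownian motion $B$ and an explicit $\sigma_0$, and that this error is optimal.

## 1. Introduction

Suppose that a Brownian motion $X$ may accumulate at most one unit of local time at each point. Benjamini and Berestycki [3] imposed this constraint up to the hitting time of a level $a$, and let $a\to\infty$. They obtained a limiting measure $\mathbb Q$ under which
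$$\frac{X_t}{t}\longrightarrow\gamma_0=\frac{3}{1-2j_0^{-2}}\approx4.586$$
in probability, where $j_0$ is the first positive zero of the Bessel function $J_0$. The constraint only forces a speed of 1, and they called the excess Brownian entropic repulsion. They also suggested that a central limit theorem should hold. Our first result describes the path to the best possible accuracy.

**Theorem 1.** *On an extension of the probability space there is a standard Brownian motion $B$ such that, $\mathbb Q$-almost surely,*
$$X_t=\gamma_0t+\sigma_0B_t+O(\log t),\qquad \sigma_0^2=\frac{12\,(17j_0^2-j_0^4-54)}{5\,(j_0^2-2)^3}=0.4817\ldots$$
*There is $c>0$ such that, for any Brownian motion $B$ on any extension, $\limsup_{t\to\infty}|X_t-\gamma_0t-\sigma_0B_t|/\log t\ge c$ almost surely.*

The functional central limit theorem and the law of the iterated logarithm follow at once.

Most of the paper concerns a more general question: what happens when the allowance at $x$ is an arbitrary number $f(x)$? One might expect the local time at $x$ to be of order $f(x)$. This is false in general. Local time typically changes by about $r$ over a distance $r$, so a low value of $f$ is felt at distant points. The correct scale is the largest 1-Lipschitz function $\rho$ below $f$. We show that the time needed to reach $y$ is governed by $\int_0^y\rho$, and its fluctuations by $\int_0^y\rho^3$. The factor $\gamma_0$ reappears whenever $f'\to0$.

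For a general ceiling there is no eigenvalue problem to solve. We use instead total positivity, and a decomposition of the half-line at points where $f$ touches $\rho$. Bessel functions enter only in the last section.

## 2. Statement of the results

Let $\mathbb W$ be Wiener measure on $\Omega=C([0,\infty),\mathbb R)$, and let $X$ be the coordinate process, with filtration $(\mathcal F_t)$. Let $L(t,x)$ be its jointly continuous occupation density, and $\tau_y$ the hitting time of $y\ge0$.

A *ceiling* is a lower semicontinuous function $f:\mathbb R\to(0,\infty]$ with $f(0)<\infty$. Put
$$\mathcal E_a=\{L(\tau_a,x)\le f(x)\text{ for all }x\in\mathbb R\},\qquad \mathbb P_a=\mathbb W(\,\cdot\mid\mathcal E_a).$$
Semicontinuity costs nothing. Since $L$ is continuous, any function that is locally bounded away from zero may be replaced by its lower semicontinuous envelope without changing $\mathcal E_a$. For $x,y\ge0$ define
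$$\rho(x)=\min_{u\ge0}\{f(u)+|x-u|\},\qquad \rho^*(y)=\max_{[0,y]}\rho,\qquad M(y)=\int_0^y\rho,\qquad V(y)=\int_0^y\rho^3 .$$
The function $\rho$ is positive, finite and 1-Lipschitz. The limiting process may explode, so we allow paths with lifetime $\zeta=\lim_{y\to\infty}\tau_y\le\infty$.

**Theorem 2.** *For every ceiling there is a unique law $\mathbb Q$ such that $\mathbb P_a\to\mathbb Q$ in total variation on $\mathcal F_{\tau_y}$, for every $y$. Under $\mathbb Q$, $X_t\to+\infty$ as $t\uparrow\zeta$. For $x\ge0$, the total local time $\ell(x)$ has a nonincreasing density on $[0,f(x)]$. Moreover:*

1. *If $M(\infty)=\infty$, then $\zeta=\infty$ almost surely and $\mathbb P_a\to\mathbb Q$ weakly on $\Omega$.*
2. *If $M(\infty)<\infty$, then $\zeta<\infty$ almost surely and $\mathbb P_a$ has no weak limit point on $\Omega$ as $a\to\infty$.*

Let $A(y)=\int_0^y\ell$ be the total time spent in $[0,y]$. Let $m(y)$ and $v(y)$ be its mean and variance under $\mathbb Q$. We prove in Proposition 16 that $m\asymp M$ and $v\asymp V$ at infinity, for every ceiling. Write $N(y)=M(y)/\rho^*(y)^2$.

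**Theorem 3.** *Assume $M(\infty)=\infty$.*

1. *There is a deterministic function $b$ with $\tau_y/b(y)\to1$ in $\mathbb Q$-probability if and only if $N(y)\to\infty$. In that case $\tau_y/m(y)\to1$ and $m(X_t)/t\to1$ in probability.*
2. *These two limits hold almost surely if*
$$\int^\infty e^{-\delta N(y)}\,\frac{\rho(y)}{M(y)}\,dy<\infty\quad\text{for all }\delta>0.\tag{1}$$
*If $\rho^*=O(\rho)$, as happens when $f$ is nondecreasing on $[0,\infty)$, then (1) is also necessary for $\tau_y/m(y)\to1$ almost surely.*

**Theorem 4.** *If $V(\infty)<\infty$, then $\tau_y-m(y)$ converges in $\mathbb Q$-probability to a finite, non-constant random variable. If $V(\infty)=\infty$, then*
$$\frac{\tau_y-m(y)}{\sqrt{v(y)}}\Longrightarrow\mathcal N(0,1)\qquad\text{if and only if}\qquad\rho^*(y)^4=o(V(y)).$$

For ceilings that vary slowly, the constants are explicit. Set
$$m_0=\frac1{\gamma_0},\qquad s_0^2=\frac{\sigma_0^2}{\gamma_0^3}=\frac{4\,(17j_0^2-j_0^4-54)}{45\,j_0^6}.$$

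**Theorem 5.** *Suppose that $f$ is finite and $C^1$ near $+\infty$, with $f'(x)\to0$. Then $\rho=f$ near $+\infty$. If $M(\infty)=\infty$, then $N\to\infty$ and $m\sim m_0M$. If $V(\infty)=\infty$, then $(\rho^*)^4=o(V)$ and $v\sim s_0^2V$.*

**Remark 6.** For $f(x)=(1+|x|)^\alpha$ these theorems give the following phase diagram.

| Range | Growth | $\tau_y-m(y)$ |
|---|---|---|
| $\alpha<-1$ | explosion | converges |
| $\alpha=-1$ | $\log X_t\sim\gamma_0t$ a.s. | converges |
| $-1<\alpha<-1/3$ | $X_t^{1+\alpha}\sim(1+\alpha)\gamma_0t$ a.s. | converges |
| $-1/3\le\alpha<1$ | $X_t^{1+\alpha}\sim(1+\alpha)\gamma_0t$ a.s. | central limit theorem |
| $\alpha\ge1$ | no law of large numbers | no central limit theorem |

If $f(x)=x/(\log\log x)^\beta$ for large $x$, the weak law holds for every $\beta>0$, and the strong law holds exactly when $\beta>1$. If $f=\infty$ on the intervals $(2^n,2^n+2^{n/3})$ and $f=1$ elsewhere, the strong law holds and the central limit theorem fails.

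**Remark 7.** Theorem 2 gives $E_{\mathbb Q}\,\ell(x)\le f(x)/2$ for $x\ge0$. Thus every ceiling produces entropic repulsion by a factor of at least 2. We do not know whether 2 can always be replaced by $\gamma_0$ on average, say for periodic $f$. We also have no necessary and sufficient condition for the strong law when (1) fails and $\rho^*/\rho$ is unbounded.

## 3. Related work

### 3.1 Bounded local time

The closest work is [3], whose main theorem is contained in the case $f\equiv1$ of Theorems 2, 3 and 5. Three ideas are taken from it: the use of the Ray–Knight theorem, the comparison of conditioned square Bessel processes, and coupling at a meeting time. The stationary process of Section 7 also appears there. It goes back to Knight [12] and Pinsky [18].

Mottram [16] kept the constant ceiling and conditioned up to a deterministic time, which leads to a smaller speed. He states both speeds as almost sure limits, and he studies the probability that the local time comes close to 1. To our knowledge, neither the fluctuations under $\mathbb Q$ nor general ceilings have been treated before.

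### 3.2 Other constraints on local time

Benjamini and Berestycki [4] and Kolb and Savov [13] bound the local time at the origin by a function of time, and obtain an integral test for transience. Bounds on the time spent in a set are studied in [1, 2]. Conditioning on the entire local time profile gives the Brownian burglar of Warren and Yor [21]; see also Dremaux [7].

### 3.3 Polymer models and strong approximation

For the Edwards model, van der Hofstad, den Hollander and König [10] proved a central limit theorem for the endpoint, and Najnudel [17] constructed the measure on infinite paths.

Theorem 1 uses the Komlós–Major–Tusnády theorem [14] and its extension to Markov chains by Merlevède and Rio [15]. Changing the Brownian motion when inverting a strong approximation is an idea from renewal theory [5]. Our lower bound follows the classical argument based on Erdős–Rényi increments [8].

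## 4. Existence and uniqueness of the limit

Constants $c,C\in(0,\infty)$ may depend on $f$ and change from line to line. Write $\ell_a=L(\tau_a,\cdot)$, and write $\mathrm{BESQ}^\delta$ for the square Bessel process of dimension $\delta$. We use two facts from [20, Chapter XI].

* (Ray–Knight.) Under $\mathbb W$, the process $t\mapsto\ell_a(a-t)$ is a $\mathrm{BESQ}^2$ from 0 for $t\le a$, and it continues as a $\mathrm{BESQ}^0$.
* A $\mathrm{BESQ}^\delta$ from $z$ has at time $t$ a Gamma law with scale $2t$ and shape $n+\delta/2$, where $n$ is Poisson with mean $z/2t$. Shape 0 means the value 0.

Recall also that $\mathrm{BESQ}^2$ is the squared norm of a planar Brownian motion, and that its bridges are reversible. Since $f$ is bounded below on $[-1,a]$, we have $\mathbb W(\mathcal E_a)>0$.

Domination refers to the pointwise order on paths. In the next two lemmas, $g$ is any $[0,\infty]$-valued function for which the conditioning has positive probability.

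**Lemma 8.** *Let $Z$ start from $z$ and evolve as a $\mathrm{BESQ}^2$ up to a fixed time in $[0,\infty]$, and as a $\mathrm{BESQ}^0$ afterwards. Its law given $\{Z\le g\}$ is stochastically nondecreasing in $(z,g)$. Likewise, the law of a $\mathrm{BESQ}^2$ bridge from $z$ to $z'$, given $\{Z\le g\}$, is stochastically nondecreasing in $(z,z',g)$.*

*Proof.* Take transition densities with respect to Lebesgue measure, with a unit mass added at 0 in dimension 0. They are compositions of a Poisson kernel and a Gamma kernel. Both kernels are totally positive of order two, hence so is the composition.

First impose the constraint at finitely many times, including the time at which the dimension changes. Let $p_1$ and $p_2$ be the joint densities at those times for the smaller and the larger data. Multiplying the inequalities for the individual factors gives
$$p_1(\xi)p_2(\xi')\le p_1(\xi\wedge\xi')\,p_2(\xi\vee\xi').$$
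By the Holley–Preston inequality [19, 11], this implies that $p_2$ dominates $p_1$.

Now let the finite set increase to a countable set $D$, chosen so that the graph of each of the two constraints over $D$ is dense in its full graph. A continuous path that satisfies a constraint on $D$ satisfies it everywhere. The conditioned laws therefore converge in total variation, and the domination passes to the limit. ∎

**Lemma 9.** *If $Z$ is a $\mathrm{BESQ}^0$ from $z$, then $P(0<Z_t\le K\mid Z\le g)\le zK/4t^2$.*

*Proof.* The left side is at most $P(Z_t>0\mid Z\le g,\ Z_t\le K)$. By Lemma 8 this is at most $P(Z_t>0\mid Z_t\le K)$. A Gamma variable of shape $n$ and scale $2t$ lies below $K$ with probability at most $(K/2t)^n$. Summing over the Poisson variable gives $P(Z_t\le K)\le P(Z_t=0)\,e^{zK/4t^2}$, and the claim follows. ∎

Let $\mathcal G_x$ be the $\sigma$-field generated by the local time field on $(-\infty,x]$.

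**Lemma 10.** *Under $\mathbb P_a$ the field $\ell_a$ is Markov. For $0\le x<x'\le a$:*

(a) *Given the field outside $(x,x')$, it is on $[x,x']$ a $\mathrm{BESQ}^2$ bridge conditioned to stay below $f$.*

(b) *Given $\mathcal G_x$, the process $\ell_a(x+\cdot)$ is dominated by a $\mathrm{BESQ}^2$ from $\ell_a(x)$.*

(c) $E\,\ell_a(x)\le2\rho(x)$.

(d) $\operatorname{Cov}(\ell_a(x),\ell_a(x'))\ge0$.

(e) *$\ell_a(x)$ has a nonincreasing density, and its law is stochastically nondecreasing in $a$.*

*Proof.* The event $\mathcal E_a$ is an intersection of pointwise constraints. This gives the Markov property and (a).

Given $\mathcal G_x$, the field on $[x,a]$ is a conditioned bridge ending at 0. By Lemma 8 it is dominated by every unconditioned bridge from $\ell_a(x)$, which gives (b). It is also monotone in $\ell_a(x)$, which gives (d).

For (c), let $u$ attain the minimum defining $\rho(x)$. If $u\le x$, use (b) from $u$. If $u>x$, apply Lemma 8 to the Ray–Knight process running downwards from $u\wedge a$. In both cases the mean is at most $f(u)+2|x-u|$.

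The density in (e) is proportional to $e^{-z/2(a-x)}h_+(z)h_-(z)$. Here $h_\pm(z)$ are the $\mathbb W$-probabilities, given $\ell_a(x)=z$, that the constraint holds above and below $x$. Both are nonincreasing by Lemma 8. Finally, let $a'>a$. Under $\mathbb P_{a'}$, the field below $a$ is the same conditioned process as under $\mathbb P_a$, started from $\ell_{a'}(a)\ge0$ instead of 0. Lemma 8 applies again. ∎

A *cell* is an interval $[x,x+r]$ with $x\ge0$ and $r=\rho(x)/2$. On a cell,
$$r\le\rho\le3r,\qquad f\ge r.\tag{2}$$
Consecutive cells starting from 0 tile $[0,\infty)$. The ratio of two consecutive lengths lies in $[1/2,3/2]$.

*Proof of Theorem 2.* **Step 1: convergence.** Fix $y\ge0$ and let $a>y$. Let $X^y$ be the path stopped at $\tau_y$, and put $Z_t=(\ell_a-\ell_y)(y-t)$. Apply the Ray–Knight theorem to the path after $\tau_y$. Under $\mathbb W$, given $\ell_a(y)=z$, the objects $X^y$, $Z$ and $\ell_a|_{[y,a]}$ are independent, and $Z$ is a $\mathrm{BESQ}^0$ from $z$.

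The event $\mathcal E_a$ is the intersection of a condition on $\ell_a|_{[y,a]}$ and a condition on $(X^y,Z)$ that does not involve $a$. Hence, under $\mathbb P_a$, the law of $(X^y,Z)$ given $\ell_a(y)$ does not depend on $a$. Furthermore,
$$\text{given }X^y\text{ and }Z_0,\ Z\text{ is a }\mathrm{BESQ}^0\text{ conditioned to stay below }(f-\ell_y)(y-\cdot).\tag{3}$$

By Lemma 10(c) and (e), the distribution functions of $\ell_a(y)$ are concave on $[0,\infty)$, tight, and nonincreasing in $a$. Their limit is a concave distribution function with no atom at 0. Their derivatives converge almost everywhere, so Scheffé's lemma gives convergence in total variation.

Consequently $(X^y,\ell_a|_{(-\infty,y]})$ converges in total variation. The limits are consistent in $y$. They define the law $\mathbb Q$ of a pair $(X,\ell)$ with $\ell_y\le\ell\le f$ for all $y$. Property (3) and Lemma 10(a)–(d) pass to $\mathbb Q$, as does the monotonicity of the density. Uniform integrability is supplied by (b) at $x=0$.

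**Step 2: $\ell$ is the total local time.** For $0\le x<y$ let
$$R(y,x)=\{\ell(x)>\ell_y(x)\}.$$
Since $Z$ is absorbed at 0, off this event we have $\ell=\ell_y$ on $(-\infty,x]$. In particular $X$ then stays at or above $x$ after $\tau_y$. By (3) and Lemma 9,
$$\mathbb Q(R(y,x))\le\mathbb Q(\ell(x)>K)+\frac{K\,\rho(y)}{2(y-x)^2}.$$
Let $y\to\infty$, using $\rho(y)\le\rho(0)+y$, and then let $K\to\infty$. The events $R(y,x)$ decrease in $y$, so almost surely they fail for large $y$. Thus $\ell=\lim\ell_y$ and $X_t\to\infty$. The time $T_-=\int_{-\infty}^0\ell$ is finite, and
$$\tau_y\le T_-+A(y),\qquad \zeta=T_-+A(\infty).\tag{4}$$

**Step 3: the lifetime.** If $M(\infty)<\infty$, then $E A(\infty)\le2M(\infty)$ and so $\zeta<\infty$. Choose $t$ with $\mathbb Q(\zeta\le t)>0$. The sets $\{\tau_y\le t\}$ are closed in $\Omega$, so a weak limit point would give each of them mass at least $\mathbb Q(\zeta\le t)$. This is impossible, since they decrease to the empty set.

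Suppose $M(\infty)=\infty$, and let $r_j$ be the lengths of the tiling cells. By (2), $\sum r_j^2=\infty$. Condition on $\ell$ at the endpoints of the cells. The pieces are then independent, and the $j$th dominates a bridge from 0 to 0 conditioned to stay below $r_j$. By scaling, $A(\infty)$ dominates $\sum r_j^2\eta_j$ with $\eta_j$ positive and i.i.d. Hence $\zeta=\infty$. Since $\mathbb Q(\tau_y\le t)\to0$ as $y\to\infty$, convergence in total variation holds on each $\mathcal F_t$. This implies weak convergence. ∎

## 5. Moments and decorrelation

The contact set $\mathcal C=\{x\ge0:f(x)=\rho(x)\}$ is closed. A minimiser $u$ in the definition of $\rho(x)$ belongs to $\mathcal C$, because $\rho(u)\ge\rho(x)-|x-u|=f(u)$. Thus $\rho(x)\ge\operatorname{dist}(x,\mathcal C)$. Define
$$x_0=0,\qquad x_{k+1}=\min\big(\mathcal C\cap[x_k+f(x_k),\infty)\big),\qquad d_k=x_{k+1}-x_k.$$
If the set is empty, we put $x_{k+1}=\infty$ and stop. We call the intervals $[x_k,x_{k+1}]$ *blocks*. They cover $[0,\infty)$. By construction and the Lipschitz property,
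$$f(x_k)\le d_k,\qquad f(x_{k+1})\le2d_k\quad\text{if }x_{k+1}<\infty.\tag{5}$$

**Lemma 11.** *There is $c_0>0$ with the following property. If $d$ is finite and $f(x_k)\le d\le d_k$, then $[x_k,x_k+d]$ contains an interval $[u-r,u+r]$ with $r=c_0d$ on which $\rho\ge r$.*

*Proof.* Let $\beta=\rho(0)/f(0)\le1$, so that $\rho(x_k)\ge\beta f(x_k)$ for all $k$. If $d\le3f(x_k)$, put $w=x_k$. Otherwise put $w=x_k+2d/3$, which is at distance at least $d/3$ from $\mathcal C$. In both cases $\rho(w)\ge\beta d/3$. Take $r=\beta d/9$ and $u=w+r$. ∎

For $y\ge f(0)$, define $n$ by $x_n\le y<x_{n+1}$. For $k\le n$ let $I_k=[x_k,x_{k+1}\wedge y]$, and set
$$e_k=d_k\quad(k<n),\qquad e_n=\max\{y-x_n,f(x_n)\}.$$
Lemma 11 applies to each $I_k$ with $d=e_k$, except possibly to $I_n$. In the exceptional case $n\ge1$ and $e_n\le2e_{n-1}$, by (5). Therefore
$$\max_k e_k\le C\rho^*(y),\qquad \sum_ke_k^4\le CV(y).\tag{6}$$
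Let $\Xi$ be the maximum over $[0,1]$ of a $\mathrm{BESQ}^2$ from 1. It has an exponential moment. By Lemma 10(b), under $\mathbb P_a$ and under $\mathbb Q$,
$$\text{given }\mathcal G_{x_k},\text{ the maximum of the field on }I_k\text{ is dominated by }e_k\Xi.\tag{7}$$

**Lemma 12.** *There is $\theta\in(0,1)$ with the following property. If $x_{k+j}<a$, the laws under $\mathbb P_a$ of $\ell_a|_{[x_{k+j},a]}$, given any two admissible values of $\ell_a(x_k)$, are within $\theta^j$ in total variation. Consequently, under $\mathbb Q$, the strong mixing coefficient between $\mathcal G_{x_k}$ and $\ell|_{[x_{k+j},\infty)}$ is at most $\theta^j$.*

*Proof.* By the Markov property it suffices to treat $j=1$. Let $Z,Z'$ be independent bridges on $[x_k,a]$ from $z<z'$ to 0, each conditioned to stay below $f$. Take $u,r$ from Lemma 11 with $d=d_k$.

On $[u-r,u+r]$, the process $Z$ dominates a bridge from 0 to 0 conditioned to stay below $r$. By scaling, $P(Z_u>r/2)\ge c$. The process $Z'$ is dominated by a $\mathrm{BESQ}^2$ started from $d_k$ at $x_k$, and $u-x_k\in[c_0d_k,d_k]$. Hence $P(Z'_u<r/2)\ge c$. The two paths therefore meet before $x_{k+1}$ with probability at least $c^2$.

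Exchange the paths after their first meeting. By the strong Markov property this preserves the joint law of the unconditioned bridges. It also preserves the event that both stay below $f$, so it preserves the law of $(Z,Z')$. The total variation distance is thus at most $1-c^2$. ∎

**Lemma 13.** *Let $\xi_k=\int_{I_k}\ell$. For $K\subset\{0,\dots,n\}$ let $S_K=\sum_{k\in K}(\xi_k-E\xi_k)$. Under $\mathbb Q$,*
$$Ee^{sS_K}\le\exp\Big(Cs^2\sum_{k\in K}e_k^4\Big)\qquad\text{for }|s|\le c/\max_{k\in K}e_k^2.$$
*In particular, $\|S_K\|_4^2\le C\sum_{k\in K}e_k^4$.*

*Proof.* It suffices to prove the bound under $\mathbb P_a$, uniformly in $a>y$. Replace $\xi_k$ and $e_k$ by 0 for $k\notin K$. Write $S_K=\sum_{k=0}^nD_k+D_{-1}$ as a sum of martingale differences, revealing first $\mathcal G_0$ and then the field on $I_0,\dots,I_n$ in turn.

By (7), $E[\xi_j\mid\mathcal G_{x_j}]\in[0,Ce_j^2]$. By Lemma 12, for $j>k$, the variable $E[\xi_j\mid\mathcal G_{x_{k+1}}]$ has oscillation at most $C\theta^{j-k-1}e_j^2$. With $\xi_{-1}=e_{-1}=0$, it follows that
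$$|D_k|\le\xi_k+Cb_k,\qquad b_k=\sum_{j=k}^n\theta^{j-k}e_j^2 .$$
By (7), the conditional expectation of $e^{sD_k}$ is at most $e^{Cs^2b_k^2}$ for $|s|\le c/b_k$. Since $\max b_k\le C\max e_k^2$ and $\sum b_k^2\le C\sum e_k^4$, the first claim follows by iteration. For the second, take $s=\pm c(\sum_Ke_k^4)^{-1/2}$. ∎

We next show that each cell contributes some randomness. By Lemma 10(c) and Markov's inequality, $\ell_a(x)\le4\rho(x)$ with probability at least $1/2$. The distribution function is concave, so
$$\mathbb P_a(\ell_a(x)\le s\rho(x))\ge s/8\qquad(0\le s\le4).\tag{8}$$
The same bound holds under $\mathbb Q$.

**Lemma 14.** *Let $J=[x,x+r]$ be a cell and let $y\ge x+r$. For every $b\in\mathbb R$,*
$$\mathbb Q\Big(\Big|\int_J\ell-b\Big|\ge cr^2\Big)\ge c,\qquad \mathbb Q(|\tau_y-b|\ge cr^2)\ge c.$$

*Proof.* Let $a>y$. Cut the path $X^a$ at $\tau_{x+r/2}$ and $\tau_{x+r}$. The three pieces are independent under $\mathbb W$. Let $G$ be the event that the middle piece stays above $x$ and has local time at most $r/2$ everywhere. By scaling, $\mathbb W(G)$ is a positive constant. Given $G$, the duration of this piece is $r^2\eta$, where $\eta$ has a fixed atomless law.

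Let $H$ be the event that the other two pieces together have local time at most $f$ everywhere, and at most $r/2$ on $J$. By (2), $G\cap H\subset\mathcal E_a$. Hence
$$\mathbb P_a(G\cap H)=\frac{\mathbb W(G)\,\mathbb W(H)}{\mathbb W(\mathcal E_a)}\ge\mathbb W(G)\,\mathbb P_a(\ell_a\le r/2\text{ on }J)\ge c.$$
The last step uses (8) with $s=1/8$, and then Lemma 10(b). Given $G\cap H$, each of $\int_J\ell_a$ and $\tau_y$ is the sum of $r^2\eta$ and an independent variable. This proves the bounds under $\mathbb P_a$. Let $a\to\infty$. ∎

**Lemma 15.** *If $j\ge1$, $k\ge j$ and $x_k<\infty$, then $\mathbb Q(R(x_k,x_{k-j}))\le2^{-j}$. Moreover,*
$$\Delta(y):=T_-+A(y)-\tau_y$$
*is nonnegative, and $\Delta(y)/\rho^*(y)^2$ is tight as $y\to\infty$.*

*Proof.* Consider the process $Z$ in (3), started at level $x_k$. By (5), it is at most $2d_i$ at level $x_{i+1}$ and at most $d_i$ at level $x_i$. By Lemma 9 and the Markov property, it survives each block with conditional probability at most $2d_i\cdot d_i/4d_i^2=1/2$. This is the first claim.

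Nonnegativity is (4). If $n\ge j$, then off $R(x_n,x_{n-j})$ we have
$$\Delta(y)\le\xi_{n-j}+\dots+\xi_n.\tag{9}$$
If $n<j$, then $\Delta(y)\le T_-+\xi_0+\dots+\xi_n$. By (6) and (7), both sums have mean at most $C(j+1)\rho^*(y)^2$. Since $\rho^*\ge\rho(0)>0$, tightness follows. ∎

**Proposition 16.** *For $x\ge\rho(0)$ we have $c\rho(x)\le E_{\mathbb Q}\,\ell(x)\le2\rho(x)$. For large $y$, $m(y)\asymp M(y)$ and $v(y)\asymp V(y)$.*

*Proof.* Let $r=\rho(x)/2$, which is at most $x$. On $[x-r,x+r]$ we have $f\ge r$, so $\ell$ dominates a bridge from 0 to 0 conditioned to stay below $r$. Together with Lemma 10(c), this proves the first claim, and hence $m\asymp M$.

Lemma 13 and (6) give $v\le CV$. By Lemma 10(d), the variance of $\int\ell$ is superadditive over disjoint intervals. Lemma 14 then gives $v(y)\ge c\sum r_j^4$, where the sum runs over the tiling cells contained in $[0,y]$. By (2) and the comparability of consecutive cells, this sum is at least $cV(y)$. ∎

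## 6. Growth and fluctuations

*Proof of Theorem 3.* For $q>1$ and large $i$, define $y_i$ by $m(y_i)=q^i$. By Proposition 16, for $y\in[y_i,y_{i+1}]$,
$$cN(y_{i+1})\le N(y)\le CN(y_i),\qquad \int_{y_i}^{y_{i+1}}\frac{\rho}{M}\asymp1,$$
with constants depending on $q$. Thus (1) is equivalent to
$$\sum_ie^{-\delta N(y_i)}<\infty\quad\text{for all }\delta>0.\tag{10}$$

**Step 1: sufficiency.** Fix $\varepsilon\in(0,1/2)$ and take $q=1+\varepsilon$. Since $V\le(\rho^*)^2M$, Lemma 13 with $s=\pm c\varepsilon/\rho^*(y)^2$ gives
$$\mathbb Q(|A(y)-m(y)|>\varepsilon m(y))\le2e^{-c\varepsilon^2N(y)}.\tag{11}$$
Each block contributes at most $C\rho^*(y_i)^2$ to $m(y_i)$. Hence $[y_{i-1},y_i]$ contains at least $c\varepsilon N(y_i)-2$ complete blocks. Let
$$G_i=\{|A(y_i)-q^i|\le\varepsilon q^i\}\setminus R(y_i,y_{i-1}).$$
By (11) and Lemma 15, $\mathbb Q(G_i^c)\le Ce^{-c\varepsilon^2N(y_i)}$. On $G_{i-1}\cap G_i$,
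$$(1-\varepsilon)q^{i-1}\le\tau_{y_i}\le T_-+q^{i+1},$$
and $X$ stays at or above $y_{i-1}$ after $\tau_{y_i}$. By monotonicity, these bounds control $\tau_y/m(y)$ for all intermediate $y$.

They also control $X_t$. Suppose that $q^i\le t<q^{i+1}$, that $G_{i-4},\dots,G_{i+4}$ occur, and that $T_-\le\varepsilon q^{i-1}$. Then $\tau_{y_{i-2}}\le t\le\tau_{y_{i+4}}$, so $y_{i-3}\le X_t\le y_{i+4}$.

As $\varepsilon$ is arbitrary, both limits hold in probability when $N\to\infty$. Under (10) they hold almost surely, by the Borel–Cantelli lemma.

**Step 2: necessity for the weak law.** Suppose $\tau_y/b(y)\to1$ in probability. By (4), $b=O(M)$. For large $y$, the interval $[0,y]$ contains a tiling cell of length at least $c\rho^*(y)$. Lemma 14 then forces $(\rho^*)^2=o(b)$. Hence $N\to\infty$.

**Step 3: necessity for the strong law.** Suppose that $\rho^*=O(\rho)$ and $\tau_y/m(y)\to1$ almost surely. By Step 2, $N\to\infty$. Take $q=2$, fix $\varepsilon\in(0,1)$, and define $y_i'$ by $m(y_i')=(1+\varepsilon)2^i$.

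Choose $\kappa\in(0,1)$ so that $2\kappa\rho(x)\le\frac14E\ell(x)$ for $x\ge\rho(0)$. Put
$$B_i=\{A(y_i)\le(1+\tfrac\varepsilon4)2^i,\ \ell(y_i)\le\tfrac\kappa2\rho(y_i)\},\qquad B_i'=\{\ell\le\tfrac14E\ell\text{ on }[y_i,y_i']\}.$$
By (8) and (11), $\mathbb Q(B_i)\ge\kappa/32$ for large $i$.

Cover $[y_i,y_i']$ by consecutive cells starting at $y_i$. Each has length at least $c\rho^*(y_i)$, so it adds at least $c\rho^*(y_i)^2$ to $m$. At most $1+C\varepsilon N(y_i)$ cells are therefore needed.

A $\mathrm{BESQ}^2$ started below $\kappa r$ has probability at least $c$ of staying below $2\kappa r$ for time $r$ and ending below $\kappa r/2$. Apply this on each cell in turn, using Lemma 10(b). On $B_i$ we obtain
$$\mathbb Q(B_i'\mid\mathcal G_{y_i})\ge p_i:=c\,e^{-C\varepsilon N(y_i)}.$$

Suppose that $\sum p_i=\infty$. The ratios $\sum_{i\le l}p_i\mathbf 1_{B_i}/\sum_{i\le l}p_i$ lie in $[0,1]$, and their means stay bounded away from 0. Hence $\sum p_i\mathbf 1_{B_i}=\infty$ with positive probability. Since $B_i\cap B_i'\in\mathcal G_{y_{i+1}}$, Lévy's conditional Borel–Cantelli lemma shows that $B_i\cap B_i'$ occurs infinitely often with positive probability. But on $B_i\cap B_i'$, (4) gives $\tau_{y_i'}\le T_-+(1+\varepsilon/2)2^i$, which contradicts the strong law. So $\sum p_i<\infty$ for every $\varepsilon$, and (10) holds. ∎

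We shall use two standard bounds [9, Appendix III]. If $U,U'$ are measurable with respect to $\sigma$-fields with strong mixing coefficient $\alpha$, then
$$|\operatorname{Cov}(U,U')|\le C\alpha\|U\|_\infty\|U'\|_\infty,\qquad |\operatorname{Cov}(U,U')|\le C\alpha^{1/2}\|U\|_4\|U'\|_4.\tag{12}$$

*Proof of Theorem 4.* **Step 1: the case $V(\infty)<\infty$.** By Lemma 10(d), $\operatorname{Var}(A(y')-A(y))\le v(y')-v(y)$ for $y<y'$. Since $v$ is nondecreasing and bounded, $A(y)-m(y)$ converges in $L^2$. By (6), there are infinitely many blocks and $d_k\to0$. Lemma 15 and (9) then give $\Delta(y)\to0$ in probability. So $\tau_y-m(y)$ converges in probability. The limit is not constant, by Lemma 14.

**Step 2: sufficiency.** Assume $(\rho^*)^4=o(V)$. By Lemma 15 we may replace $\tau_y$ by $A(y)$. Let $\Sigma=\sum_ke_k^4$. Then $\Sigma\asymp v(y)$, by Lemma 13, (6) and Proposition 16. Put $\delta=\max e_k^4/\Sigma$, which tends to 0, and $p=\lfloor\delta^{-1/3}\rfloor$.

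Give index $k$ the weight $e_k^4$. Divide $\{0,\dots,n\}$ into $p$ consecutive groups, each of weight at most $2\Sigma/p$. Remove the first $p$ indices of each group, or all of them if there are fewer. The removed weight is at most $p^2\delta\Sigma=o(\Sigma)$. By Lemma 13, the corresponding centred sum is $o(\sqrt v)$ in $L^2$.

Let $S_1,\dots,S_p$ be the centred sums over what remains of the groups. They are separated by at least $p$ blocks, and $ES_i^4\le C\Sigma^2/p^2$. By Lemma 12 and (12), their joint characteristic function differs from the product of the marginal ones by at most $Cp\theta^p$. Also,
$$\sum_{i\ne j}|\operatorname{Cov}(S_i,S_j)|\le Cp\,\theta^{p/2}\Sigma=o(v).$$
Thus $\sum\operatorname{Var}S_i\sim v$, and $\sum ES_i^4/v^2\le C/p\to0$. Lyapunov's theorem gives the result.

**Step 3: necessity.** Suppose $V(\infty)=\infty$ and $\rho^*(y)^4\ge\varepsilon V(y)$ along a sequence $y\to\infty$. Replace each $y$ by a point of $[0,y]$ where $\rho$ is largest. These points tend to infinity and satisfy $\rho(y)^4\ge\varepsilon V(y)$.

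Let $r=\rho(y)/2$ and $y'=y+r$. Lemmas 10 and 14 give
$$v(y')\ge v(y)+cr^4,\qquad m(y')-m(y)\le6r^2.$$
Since $v(y)\le Cr^4/\varepsilon$, there is $q<1$ with $v(y)/v(y')\le q^2$ along the sequence. Write $U_y=(\tau_y-m(y))/\sqrt{v(y)}$. From $\tau_{y'}\ge\tau_y$ we get, for every $t>0$,
$$\{U_{y'}<-t-C\}\subset\{U_y<-t/q\}.$$
If the central limit theorem held, the normal distribution function would satisfy $\Phi(-t-C)\le\Phi(-t/q)$ for all $t>0$. This is false for large $t$. ∎

## 7. Ballistic behaviour and the value of the constants

Let $\lambda=j_0^2/2$, and let $\varphi(z)$ be $J_0(j_0\sqrt z)$ normalised in $L^2[0,1]$. The generator of $\mathrm{BESQ}^2$ is $2\partial_zz\partial_z$. With $\mathcal D=2\partial_zz\partial_z+\lambda$, we have $\mathcal D\varphi=0$ and $\varphi(1)=0$.

Let $k_t(z,z')$ be the transition density of $\mathrm{BESQ}^2$ killed at 1. It is the radial part of the Dirichlet heat kernel of the unit disc. That kernel is intrinsically ultracontractive [6], which gives
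$$k_t(z,z')=e^{-\lambda t}\varphi(z)\varphi(z')\big(1+O(e^{-ct})\big)\quad\text{as }t\to\infty,\text{ uniformly on }[0,1)^2.\tag{13}$$
Let $Y$ be the stationary Markov process with marginal density $\varphi^2$ and transition density $e^{\lambda t}k_t(z,z')\varphi(z')/\varphi(z)$. Consider a bridge on $[-T,T]$ conditioned to stay below 1. By (13), as $T\to\infty$ it converges to $Y$ in total variation on compact intervals, uniformly in its endpoints.

**Lemma 17.** *We have $EY_0=m_0$ and $2\int_0^\infty\operatorname{Cov}(Y_0,Y_t)\,dt=s_0^2$.*

*Proof.* For a polynomial $q$ with $q(1)=0$, put $\psi_q=zq\varphi'-\frac12zq'\varphi$. Using $2(z\varphi')'=-\lambda\varphi$, direct differentiation gives
$$\mathcal D\psi_q=-\big[(z(zq')')'+\lambda(2zq'+q)\big]\varphi.$$
Since $\psi_q(1)=0$, the right side is orthogonal to $\varphi$.

For $q=z-1$ the bracket is $1+\lambda(3z-1)$. For $q=z^2-z$ it is $8z-1+\lambda(5z^2-3z)$. Hence
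$$EY_0=\frac{\lambda-1}{3\lambda}=m_0,\qquad m_2:=EY_0^2=\frac15-\frac{8(\lambda-1)}{15\lambda^2}.$$

Let $g=(z-m_0)\varphi$ and $\chi=\psi_{z-1}/3\lambda$. Then $\mathcal D\chi=-g$ and $\chi(1)=0$. Also $g\perp\varphi$ and $\operatorname{Cov}(Y_0,Y_t)=\langle g,e^{t\mathcal D}g\rangle$. The required integral is therefore
$$2\langle g,\chi\rangle=\frac1{3\lambda}\int_0^1(z-m_0)\big[(z^2-z)(\varphi^2)'-z\varphi^2\big]dz .$$
Integration by parts turns this into
$$\frac{m_0+3m_0^2-4m_2}{3\lambda}=\frac{17\lambda-2\lambda^2-27}{45\lambda^3}=s_0^2.\qquad∎$$

*Proof of Theorem 5.* Since $|f'|\le1/2$ on a half-line, the minimum defining $\rho(x)$ is attained at $u=x$ for large $x$. We have $(f^2)'=o(f)$ and $(f^4)'=o(f^3)$. Integrating gives the claims on $N$ and $\rho^*$.

Fix $T$ and $\varepsilon$. For large $x$, the rescaled ceiling $t\mapsto f(x+tf(x))/f(x)$ lies strictly between $1-\varepsilon$ and $1+\varepsilon$ on $[-T,T]$. By Lemmas 8 and 10(a), the rescaled field $\ell(x+tf(x))/f(x)$ is sandwiched between two bridges, conditioned to stay below $1-\varepsilon$ and $1+\varepsilon$ respectively. Apply this to the increasing functionals $\omega_0$ and $\omega_0\omega_{-t}$ of a path $\omega$. Letting $x\to\infty$, then $T\to\infty$, then $\varepsilon\to0$, we obtain
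$$\frac{E\ell(x)}{f(x)}\to m_0,\qquad \frac{\operatorname{Cov}\big(\ell(x),\ell(x-tf(x))\big)}{f(x)^2}\to\operatorname{Cov}(Y_0,Y_t).\tag{14}$$
The first limit gives $m\sim m_0M$ when $M(\infty)=\infty$.

For the variance, write $v'(x)=2\int_0^x\operatorname{Cov}(\ell(x),\ell(x'))\,dx'$. For large $k$ we have $d_k=f(x_k)$, so $d_{k+1}/d_k\to1$ and $d_{k-j}\le C\theta^{-j/8}d_k$. Let $x$ lie in the $k$th block. By (7), (12) and Lemma 12, the $(k-j)$th block contributes to $v'(x)$ at most
$$C\theta^{j/2}d_kd_{k-j}^2\le C\theta^{j/4}f(x)^3.$$
This is summable in $j$. Dominated convergence, (14) and Lemma 17 give $v'(x)\sim s_0^2f(x)^3$. Hence $v\sim s_0^2V$ when $V(\infty)=\infty$. ∎

The last proof uses the following theorem of Merlevède and Rio [15]. Let $(\xi_i)$ be a stationary, aperiodic, Harris recurrent and geometrically ergodic Markov chain. Suppose that its kernel satisfies $P(\xi,\cdot)\ge h(\xi)\nu$, where $\nu$ is a probability measure, $h\ge0$ and $Eh(\xi_0)>0$. Let $F$ be bounded and centred, with asymptotic variance $s^2$. Then, on an extended space, $\sum_{i\le n}F(\xi_i)=sB'_n+O(\log n)$ almost surely, for a Brownian motion $B'$.

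*Proof of Theorem 1.* **Step 1: the stationary process.** Consider the chain $\xi_i=(Y_i,\int_{i-1}^iY)$. By (13) it is uniformly ergodic. We check the minorisation.

Write a planar Brownian motion on $[0,1]$, started from $\mathbf w_0$, as
$$\mathbf w_t=(1-t)\mathbf w_0+t\mathbf w_1+\alpha\sin(\pi t)\,\mathbf e+\mathbf b_t.$$
Here $\mathbf e$ is a unit vector, $\alpha$ is a nondegenerate Gaussian variable, and $\mathbf w_1,\alpha,\mathbf b$ are independent. This is the sine expansion of the Brownian bridge, with one mode separated.

Fix a small $\varepsilon$ and suppose $|\mathbf w_0|,|\mathbf w_1|,\|\mathbf b\|_\infty\le\varepsilon$. For $\alpha\in[1/4,3/4]$ the path stays in the unit disc. On this range, $\int_0^1|\mathbf w|^2$ is a function of $\alpha$ with bounded derivative, and it equals $\alpha^2/2+O(\varepsilon)$. It therefore takes every value in $[1/16,1/4]$. The event $\|\mathbf b\|_\infty\le\varepsilon$ has positive probability, and $\varphi$ is bounded above and below on $[0,\varepsilon^2]$. So whenever $Y_0\le\varepsilon^2$, the conditional law of $\xi_1$ is at least a constant times Lebesgue measure on $[0,\varepsilon^2]\times[1/16,1/4]$.

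The theorem of Merlevède and Rio and Lemma 17 now give, for integer and hence for real $y$,
$$\int_0^yY=m_0y+s_0B'_y+O(\log y).$$

**Step 2: hitting times.** By Lemma 10(a) and (13), under $\mathbb Q$ the process $(\ell(x))_{x\ge0}$ is Markov with the transition density of $Y$. By uniform ergodicity, it can be coupled with $Y$ so that the two agree eventually. Hence $A(y)=m_0y+s_0B'_y+O(\log y)$.

For $f\equiv1$ we have $x_k=k$. By Lemma 15 and the Borel–Cantelli lemma, $R(k,k-\lceil2\log_2k\rceil)$ fails for all large $k$. Since $\ell\le1$, (9) gives $\Delta(y)=O(\log y)$. With $\bar X_t=\max_{u\le t}X_u$, we conclude that
$$\tau_y=m_0y+s_0B'_y+O(\log y),\qquad \bar X_t-X_t=O(\log t).\tag{15}$$

**Step 3: inversion.** Let $\Theta_t=\inf\{y:m_0y+s_0B'_y>t\}$. This is an inverse Gaussian subordinator. The variable $\Theta_1$ has an exponential moment, mean $\gamma_0$ and variance $s_0^2\gamma_0^3=\sigma_0^2$. By [14], on a further extension there is a Brownian motion $B$ with
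$$\Theta_t=\gamma_0t+\sigma_0B_t+O(\log t).$$
Since $\tau$ is nondecreasing, (15) implies $\max_{u\le y}(m_0u+s_0B'_u)=\tau_y+O(\log y)$. Thus, for some almost surely finite $K$ and all large $t$,
$$\Theta_{t-K\log t}\le\bar X_t\le\Theta_{t+K\log t}.$$
The oscillation of $B$ over $[t-K\log t,t+K\log t]$ is almost surely $O(\log t)$. With (15), this proves the approximation.

**Step 4: optimality.** Let $B$ be any Brownian motion, and put $\Gamma_t=\gamma_0t+\sigma_0B_t$. On a time interval of length $h$, the oscillation of $\Gamma$ is at most 1 with probability at least $ce^{-Ch}$. Take $h=(2C)^{-1}\log T$, and consider $\lfloor T/h\rfloor$ disjoint intervals of length $h$ in $[T,2T]$. By independence and the Borel–Cantelli lemma, for all large dyadic $T$ one of them has this property.

Since $\ell\le1$, the occupation formula shows that $X$ has oscillation at least $h$ on every time interval of length $h$. Hence $\max_{[T,2T]}|X-\Gamma|\ge(h-1)/2$ for all large dyadic $T$. ∎
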